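\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{utver}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{sledst}[theor]{\hspace{1cm}{\sc Corollary}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}
\newtheorem{quest}[theor]{\hspace{1cm}{\sc Question}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bott}{Bott}
\DeclareMathOperator{\codim}{codim}
\def\C{\mathbb C}
\def\CC{({\mathbb C}^\star)}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cV{\mathcal V}

\begin{document}

\begin{center}{\Large \sc Which sch\"on varieties are complete intersections?}
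\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\begin{quote}\small
{\sc Abstract.} We characterize Newtonian sch\"on complete intersections among all sch\"on subvarieties of tori, up to enlarging the torus. A sch\"on variety $V\subset T$ is such a complete intersection in some $T\times\CC^m$ if and only if the tangent bundle of its compactification is a combination of toric line bundles in $K_0$. Nothing is removed from $V$, and no components are added to it. The same criterion describes generalized complete intersections among smooth subvarieties of $(\PP^1)^n$ and of other toric towers.

It follows that the components of a sch\"on complete intersection need not lie in distinct cosets of a subtorus. We also construct a generalized complete intersection Calabi--Yau threefold that has no mirror, and two that have the same configuration matrix but different Hodge numbers.
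\end{quote}

\tableofcontents

\section{Introduction}

Esterov \cite{E24a} introduced sch\"on complete intersections (SCIs) in order to enlarge the supply of varieties that can be studied by the methods of Newton polytopes. Most of the theory concerns the Newtonian ones. They include nondegenerate complete intersections, hyperplane arrangement complements and engineered complete intersections \cite{E24b} (see also \cite{KKS}). All these examples come with explicit equations, and they leave open how large the class is.

For subvarieties of the affine space, the analogous question has a classical answer. By a lemma of Mohan Kumar \cite{MK}, a smooth variety $V\subset\C^n$ is a complete intersection in some $\C^n\times\C^m$ if and only if its tangent bundle is stably trivial. That argument gives no control at infinity, which is where all the conditions defining an SCI are imposed. We show that a criterion of the same kind holds nevertheless.

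\subsection{Definitions and the criterion}
We work over $\C$. Toric varieties are smooth and projective. Smooth varieties are equidimensional, but may be disconnected.

A closed subvariety $V$ of a torus $T$ is {\it sch\"on} \cite{Tev} if its closure $\bar V$ in some toric variety $X\supset T$ is smooth and transversal to the orbits. We then call $X$ {\it adapted} to $V$. If we refine the fan, the toric variety remains adapted, and the new closure is the preimage of the old one.

\begin{defin}[\cite{E24a}]
Let $T=H_0\supset H_1\supset\cdots\supset H_k$, where $H_i$ is the divisor of a regular function $f_i$ on $H_{i-1}$. This sequence is an {\it SCI} if the closures $\bar H_i$ in some toric variety $X\supset T$ are smooth and transversal to the orbits at all points outside $T$. It is {\it Newtonian} if moreover, for every prime toric divisor $D$, the function $f_i$ has the same order along all components of $\bar H_{i-1}\cap D$.
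\end{defin}

Thus the Newtonian condition says that $\bar H_i$ is the zero scheme of a section of a toric line bundle. The section is defined only on $\bar H_{i-1}$.

\begin{defin}
A smooth closed subvariety $Z$ of a toric variety $X$ is {\it $K$-toric} if the class of its tangent bundle lies in the image of $K_0(X)\to K_0(Z)$, that is, if this class is an integer combination of line bundles restricted from $X$. A sch\"on variety $V$ is {\it $K$-toric} if its closure in an adapted toric variety is.
\end{defin}

The choice of the adapted variety does not matter. Indeed, we may replace the tangent bundle by the logarithmic one, since they differ by a class from $K_0(X)$. The logarithmic tangent bundle is preserved by the pullback along a refinement $\pi$. In the other direction, $R\pi_*\pi^*$ is the identity, and $R\pi_*$ commutes with restriction to $\bar V$ by transversality.

\begin{theor}[proved in Section \ref{sproofs}]\label{thtorus}
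The following are equivalent for a sch\"on variety $V\subset T$.

1. The variety $V$ is $K$-toric.

2. For some $m$, the subscheme $V\times\{1\}\subset T\times\CC^m$ is the last term of a Newtonian SCI.

\noindent In this case all terms of the SCI can be chosen smooth.
\end{theor}

When (2) holds, we say that $V$ is {\it stably} a Newtonian SCI.

\begin{exa}\label{exa}
1. Let $\bar V$ be the zero locus of a transversal section of any vector bundle on an adapted toric variety. Then $V$ is stably a Newtonian SCI. The bundle need not be equivariant or positive.

2. Embed an abelian variety in $\PP^n$ in any way, and remove the coordinate hyperplanes of a general coordinate system. The result is stably a Newtonian SCI.

3. Do the same with a K3 surface of degree $\delta$. By \cite{BV}, there is a point $o$ on it such that $c_2=24\,o$ and the square of the hyperplane class is $\delta\, o$ in the Chow group. Hence the result is stably a Newtonian SCI exactly when $\delta$ divides $24$.

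4. If the Chow ring of $X$ surjects onto that of $\bar V$, then so does $K_0$, and $V$ is stably a Newtonian SCI. By \cite{Schock}, this applies to the moduli spaces of marked cubic surfaces and of six lines in the plane.

5. Every union of components of a smooth Newtonian SCI is itself stably a Newtonian SCI.
\end{exa}

The theorem also answers \cite[Question 1.6]{E24a}.

\begin{sledst}
There is a smooth Newtonian SCI whose two components do not lie in distinct cosets of any subtorus.
\end{sledst}
\begin{proof}
Let $\bar V\subset\PP^3$ be the union of two general lines. Its tangent bundle is $\cO(2)$, so Theorem \ref{thtorus} applies. No nontrivial monomial is constant on a general line. Hence a coset containing one component of $V\times\{1\}$ contains all of $\CC^3\times\{1\}$.
\end{proof}

\subsection{Generalized complete intersections}
A {\it generalized complete intersection} (gCI) in a smooth projective variety $X$ is the last term of a sequence of hypersurfaces $X=Y_0\supset Y_1\supset\cdots\supset Y_k$ such that each line bundle $\cO_{Y_{i-1}}(Y_i)$ is restricted from $X$. We require all $Y_i$ to be smooth. If $X$ is a product of projective spaces, the multidegrees of these bundles form the {\it configuration matrix}. If they add up to the anticanonical class, then $Y_k$ is a {\it gCICY} in the sense of \cite{AAGGL}.

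\begin{defin}
A {\it toric tower} is a toric variety obtained from a point by finitely many operations of two kinds: taking a bundle $\PP(L\oplus\cO)$, and blowing up an orbit closure of codimension 2.
\end{defin}

Examples are $(\PP^1)^n$ and all Bott towers. By \cite[Theorem 2.4]{DP}, every toric variety of dimension $n$ is equivariantly dominated by one obtained from $(\PP^1)^n$ by blow-ups of this kind.

\begin{theor}[proved in Section \ref{sproofs}]\label{thgci}
A smooth closed subvariety $Z$ of a toric tower $X$ is $K$-toric if and only if $Z\times\{pt\}$ is a gCI in $X\times\mathbf P$ for some product of projective spaces $\mathbf P$. In this case $Z$ is also isomorphic to a gCI in a product of projective spaces.
\end{theor}

\begin{rem}
One cannot allow an arbitrary toric variety $X$ here. The diagonal of $\PP^2\times\PP^2$ is $K$-toric. If it became a gCI, then its normal bundle $T_{\PP^2}\oplus\cO^m$ would be an iterated extension of line bundles. This is impossible, because $H^1(T_{\PP^2}(-3))\ne0$.
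\end{rem}

\subsection{Calabi--Yau threefolds}
Question 1.16 of \cite{E24a} asks how far the mirror construction of Batyrev and Borisov \cite{BB} extends to Newtonian SCIs, and Remark 1.18 there expects their Hodge--Deligne numbers to depend only on the tropicalization. For special families of gCICYs, mirrors were proposed by Berglund and H\"ubsch (see \cite{BH}) and constructed by Kanazawa \cite{Kan}. The simplest of our tools already show that neither hope is fulfilled in general.

\begin{theor}[proved in Section \ref{scy}]\label{thcy}
1. There is a gCICY threefold with $(h^{1,1},h^{2,1})=(36,0)$. In particular, no projective manifold has the mirror Hodge numbers.

2. There are two gCICY threefolds with the same configuration matrix and with $(h^{1,1},h^{2,1})$ equal to $(26,2)$ and $(25,1)$. In particular, the tropicalization of a Newtonian SCI does not determine its Hodge--Deligne polynomial.
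\end{theor}

The threefolds are fibre products of the kind studied by Schoen \cite{Schoen}. What is new is their presentation as gCICYs.

\subsection{Earlier work}
The closest result known to us is due to Koll\'ar and Voisin \cite[Theorem 1.9]{KV}: a smooth subvariety of small dimension becomes a component of the zero locus of a section of a vector bundle, after a sequence of blow-ups along such zero loci. Like them, we use induction on the dimension and blow up divisors of the subvariety. Our task differs in three ways. The subvariety must stay unchanged, only line bundles from the ambient space may be used, and no other component may remain. The last requirement cannot be met in a general ambient variety (Remark \ref{remcurve}).

We use Thomason's classification of dense subcategories \cite{Th}. Section \ref{smono} is in the spirit of the theorem of Luxton and Qu on sch\"on open subsets \cite{LQ}. The idea used there, of closing a set of polynomials under derivatives and remainders, comes from quantifier elimination (Cohen \cite{Co}, H\"ormander, Muchnik). The connecting homomorphism in Lemma \ref{lemdil} was applied to gCIs by Garbagnati and van Geemen \cite{GG}.

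\subsection{The structure}
Section \ref{schains} turns the $K$-theoretic condition into a filtration of the stable normal bundle, and sets up a flexible version of gCIs. Section \ref{sblow} studies their behaviour under blow-ups. In Section \ref{sres} we cut out $Z$ together with a residual variety $Z'$. Section \ref{smono} provides a birational tool, with which we remove $Z'$ in Section \ref{sproofs}. Section \ref{scy} treats the Calabi--Yau examples and depends only on Section \ref{schains}. Section \ref{sdisc} lists open questions.

\section{Flagged bundles and chains}\label{schains}

\subsection{Flagged bundles}
A {\it marked scheme} is a projective scheme $X$ with a subgroup $\Lambda(X)\subset\Pic X$, whose elements are called {\it marked} line bundles. A morphism is marked if it pulls marked bundles back to marked bundles. Toric varieties are marked by the whole Picard group. Closed subschemes and products are marked by pullbacks. Blow-ups and projective bundles $\PP(\cV)$ (of lines in $\cV$) are marked by pullbacks together with $\cO(1)$.

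\begin{defin}
1. A vector bundle is {\it flagged} if it has a filtration by subbundles whose successive quotients are marked line bundles.

2. We let $\Lambda^+(X)$ be the set of $A\in\Lambda(X)$ such that $A^{-1}$ is a subbundle of a trivial bundle with flagged quotient. Equivalently, there is a subbundle $\cO\subset A^{\oplus r}$ with flagged quotient.

3. The marked scheme $X$ is {\it flexible} if $\Lambda^+(X)$ generates $\Lambda(X)$ and contains an ample bundle.
\end{defin}

The set $\Lambda^+$ is closed under tensor products. So, given a marked bundle $L$ on a flexible scheme, there are arbitrarily ample $A\in\Lambda^+$ with $L\otimes A\in\Lambda^+$. Closed subschemes and products of flexible schemes are flexible.

\begin{lemma}\label{lemflag}
Let $X$ be flexible. If the class of a vector bundle $\cV$ in $K_0(X)$ is an integer combination of marked line bundles, then $\cV\oplus\cO^m$ is flagged for some $m$.
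\end{lemma}
\begin{proof}
Call a bundle {\it stably flagged} if it satisfies the conclusion.

i) {\it If $0\to\cV'\to\cV\to\cV''\to0$ is an exact sequence of bundles and $\cV$ is stably flagged, then $\cV'$ is stably flagged if and only if $\cV''$ is.}

By duality it suffices to pass from $\cV'$ to $\cV''$. Adding trivial summands and using induction on the length of a flag in $\cV'$, we may assume that $\cV$ is flagged and $\cV'=L$ is a marked line bundle. Let $a:L\to\cV$ be the inclusion. Choose $A\in\Lambda^+$ with $L\otimes A\in\Lambda^+$ and $H^1(\cV''^*\otimes L\otimes A)=0$. There is a subbundle $b:L\to F=(L\otimes A)^{\oplus r}$ with flagged quotient, and $b$ extends to a map $\cV\to F$. So an automorphism of $\cV\oplus F$ carries $(a,0)$ to $(a,b)$, and
$$\cV''\oplus F\simeq(\cV\oplus F)/(a,b)L.$$
The right hand side is an extension of $F/L$ by $\cV$, hence is flagged. Since $L\otimes A\in\Lambda^+$, there is a surjection $\cO^m\to F$ with flagged kernel. Thus $\cV''\oplus\cO^m$ is flagged.

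ii) Let $\mathcal D$ be the full subcategory of perfect complexes isomorphic to bounded complexes of direct sums of marked line bundles. {\it It is triangulated.}

Take sections $s_1,\ldots,s_r$ of an ample marked bundle with no common zeros. Let $\mathcal K_n$ be the Koszul complex of $s_1^n,\ldots,s_r^n$ with the term $\cO$ removed; it is a resolution of $\cO$. For a complex $Q$, the direct limit of $\operatorname{Hom}^\bullet(\mathcal K_n,Q)$ is the \v Cech complex of $Q$ for the affine cover $\{s_i\ne0\}$. Hence every morphism $P\to Q$ in $\mathcal D$ is represented by a map of complexes $P\otimes\mathcal K_n\to Q$, whose cone is in $\mathcal D$.

iii) Every perfect complex is a direct summand of an object of $\mathcal D$, because $\mathcal D$ contains the powers of a very ample bundle \cite[Theorem 4]{Or}. By \cite[Theorem 2.1]{Th}, a strictly full triangulated subcategory with this property contains every object whose class lies in the subgroup of $K_0$ that it generates. So $\cV$ is the only cohomology sheaf of a bounded complex of sums of marked line bundles. All cycles and boundaries of this complex are vector bundles. Applying (i) from both ends of the complex, we see that they are stably flagged, and then so is $\cV$.
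\end{proof}

\begin{sledst}\label{corflag}
Let $\cV$ be a flagged bundle on a flexible scheme $X$.

1. For sufficiently ample $A\in\Lambda^+$, there is a surjection $(A^{-1})^{\oplus q}\to\cV$ with flagged kernel. Dually, there is a subbundle $\cV\subset A^{\oplus q}$ with flagged quotient.

2. If $\cV$ has rank 2, then $\PP(\cV)$ is flexible.
\end{sledst}
\begin{proof}
1. Take a surjection $\cO^q\to\cV\otimes A$. By Lemma \ref{lemflag}, its kernel becomes flagged once we add summands $\cO$ that map to zero.

2. The subbundle $\cO(-1)\subset\cV\subset A^{\oplus q}$ has flagged quotient, so $\cO(1)\otimes A\in\Lambda^+$.
\end{proof}

\subsection{Chains}
We shall pull gCIs back along maps that are not transversal to the intermediate hypersurfaces. For this it is convenient to use derived zero loci (see e.g. \cite{KR}). We need only three of their properties. They commute with arbitrary base change. They agree with ordinary zero schemes for non-zero-divisors. Finally, the derived zero locus $Y'$ of a section of a line bundle $L$ on $Y$ fits in an exact triangle $L^{-1}\to\cO_Y\to\cO_{Y'}$.

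\begin{defin}
A {\it chain} in a marked scheme $X$ is a sequence of derived schemes $X=Y_0\supset\cdots\supset Y_k$, where $Y_j$ is the derived zero locus of a section $g_j\in H^0(Y_{j-1},L_j)$, and $L_j\in\Lambda(X)$. Its {\it end} is $Y_k$. The chain is {\it regular} if every $g_j$ is a non-zero-divisor, so that all $Y_j$ are ordinary schemes. It is {\it smooth} if moreover all $Y_j$ are smooth.
\end{defin}

Locally, $Y_j$ is given by the Koszul complex of $j$ functions on $X$. So if $X$ is smooth, and $Y_k$ is an ordinary smooth scheme near a point, then the chain is smooth near that point. Note also that the derived zero locus of a section of a flagged bundle is the end of a chain.

\begin{rem}\label{remproj}
Corollary \ref{corflag}.1 embeds $\PP(\cV)$ in $X\times\PP^{q-1}$ as the end of a chain of projective subbundles, and this embedding induces the given marking. The blow-up of a regular sequence of two sections of line bundles $L,L'$ is a hypersurface in $\PP(L\oplus L')$. It follows that every toric tower is flexible, and is the end of a smooth chain in a product of projective spaces, compatibly with the markings.
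\end{rem}

An {\it extension} of $X$ is a tower $X'\to X$ of bundles $\PP(L\oplus\cO)$, where each $L$ is a marked bundle on the preceding level. We regard $X$ as a subscheme of $X'$ by means of the zero sections $\PP(\cO)$.

\begin{exa}\label{exabott}
Let $F=L_1\oplus\cdots\oplus L_q$ be a sum of marked bundles, and let $(v_1:\cdots:v_q:t)$ be the coordinates on $\PP(F\oplus\cO)$. The tuples of lines $\ell_j\subset L_j\oplus\ell_{j-1}$, where $\ell_0=\cO$ and $j=1,\ldots,q$, form an extension $\Bott(F)$ of $X$. The map $\ell_q:\Bott(F)\to\PP(F\oplus\cO)$ is the successive blow-up of the ideals $(t,v_1),(t,v_1,v_2),\ldots$ It is an isomorphism over $\{t\ne0\}$.
\end{exa}

\begin{defin}
A closed subscheme $S\subset X$ is {\it presentable} if it is the end of a chain in some extension of $X$. It is {\it weakly presentable} if it is open and closed in such an end.
\end{defin}

Extensions can be pulled back, and every extension of a closed subscheme is restricted from the ambient scheme. Taking fibre products of extensions, we get the following rules, which we use freely.

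-- {\it Extension:} $S$ is (weakly) presentable in $X$ if and only if it is so in a given extension of $X$.

-- {\it Transitivity:} if $Y$ is presentable in $X$ and $S$ is (weakly) presentable in $Y$, then $S$ is (weakly) presentable in $X$.

-- {\it Base change:} presentability of $S$ passes to its preimage under a marked morphism that is flat near $S$ or transversal to $S$.

\begin{lemma}[Descent]\label{lemdesc}
Let $X$ be flexible, and let $0\to L\to\cV\to L'\to0$ be exact, with $L,L'$ marked line bundles. Let $S\subset\PP(\cV)$ be a closed subscheme that avoids $\PP(L)$ and embeds in $X$. If $S$ is (weakly) presentable in $\PP(\cV)$, then it is (weakly) presentable in $X$.
\end{lemma}
\begin{proof}
After a twist, $L'=\cO$, and $S$ defines a splitting of the sequence over $S\subset X$. Choose a subbundle $L\subset F=(L\otimes A)^{\oplus r}$ with flagged quotient and with $H^1(I_S\otimes F)=0$. Push the sequence out along $L\to F$. Then the splitting extends from $S$ to $X$. So $\PP(\cV)$ becomes the end of a chain in $\PP(F\oplus\cO)$, with $S$ in the zero section. Thus $S$ is (weakly) presentable in $\PP(F\oplus\cO)$. Pulling the chain back to $\Bott(F)$ changes nothing near $S$.
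\end{proof}

\subsection{Smoothing a chain}
Derived chains are only a convenience, because they can always be made smooth.

\begin{lemma}\label{lemsmooth}
Let a smooth variety $S$ be the end of a chain of length $k$ in a smooth flexible $X$. For suitable $A\in\Lambda^+$ and $q$, it is the end of a smooth chain in the $q$-th fibre power $\Pi$ of $\PP(A^{-1}\oplus\cO)$ over $X$. Moreover, the following can be arranged.

1. If $S$ is transversal to a simple normal crossing divisor $\Delta\subset X$, then all terms of the new chain are transversal to the preimage of $\Delta$.

2. If $E\to X$ is a morphism from an equidimensional Cohen--Macaulay projective scheme, and the preimage of $S$ is empty or of codimension $k$, then the new chain pulls back to a regular chain in $\Pi\times_XE$.
\end{lemma}
\begin{proof}
Let $(Y_j,L_j,g_j)$ be the given chain. Let $H_\alpha$ be the bundle $\cO(1)$ on the $\alpha$-th factor of $\Pi$, and let $v_\alpha\in H^0(H_\alpha\otimes A^{-1})$ define its zero section. Put $H=\bigotimes H_\alpha$; this bundle is trivial on $X=\{v=0\}$. Take $q\geqslant\dim X+k$ and integers $e_j>e_1+\cdots+e_{j-1}$. Take $A$ so ample that all bundles
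$$A^i\otimes L_j\otimes\bigotimes\nolimits_{l\in J}L_l^{-1},\qquad i\geqslant1,\quad J\subset\{1,\ldots,j-1\},\eqno{(*)}$$
are globally generated and have no higher cohomology.

We construct a smooth chain $Y'_\bullet$ in $\Pi$, with line bundles $L_j\otimes H^{e_j}$, whose derived restriction to $X$ is $Y_\bullet$. Suppose that $Y'_{j-1}$ is constructed. The obstruction to extending $g_j$ to it lies in $\mathbb H^1$ of the complex
$$I_X\otimes^{\mathbf L}\cO_{Y'_{j-1}}\otimes L_j\otimes H^{e_j}.$$
Use the Koszul resolution of $I_X$ and the triangles defining $Y'_{j-1}$. They exhibit this complex as an iterated extension of line bundles placed in non-positive degrees. Each of these line bundles is a bundle $(*)$ times non-negative powers of the $H_\alpha$. The direct image of $H_\alpha^n$ is $\cO\oplus A\oplus\cdots\oplus A^n$, so they have no higher cohomology. Hence $g_j$ extends to a section $g_j'$.

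We may add to $g'_j$ any sum $\sum v_\alpha s_\alpha$, where $s_\alpha$ is a section of the globally generated bundle $L_j\otimes A\otimes H^{e_j}\otimes H_\alpha^{-1}$. Make a general choice. By Bertini's theorem, $Y'_j\setminus X$ is smooth and transversal to the divisor formed by the preimage of $\Delta$ and all $\{v_\alpha=0\}$. Along the support of $Y_j$, consider the $v$-derivative of $g'_j$ modulo those of the preceding equations. It is a section of a bundle of rank $q-j+1>\dim X$, and the admissible changes of this section generate the bundle. So it vanishes nowhere. Hence $Y'_j\to X$ is a smooth morphism at the points of the zero section.

Continue the chain $Y'_\bullet$ by the equations $v_1,\ldots,v_q$. Its end is $S$. The new terms are smooth and transversal to $\Delta$ outside the zero section by construction. They meet the zero section in $S$, and near $S$ they inherit these properties from $S$.

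For (2), we have to check that the terms of the pulled back chain have the expected codimension. Outside the zero section, it suffices to choose each $g'_j$ not to vanish on any component of the pullbacks of the sets $(Y'_{j-1}\setminus X)\cap\{v_1=\cdots=v_\alpha=0\}$, $\alpha\geqslant0$. On the zero section, it holds for the $Y'_j$ because they are smooth over $X$, and for the later terms because it holds for the end.
\end{proof}

\section{Blowing up along a chain}\label{sblow}

\subsection{Dilatations}
Let $C$ be a closed subscheme of a Cartier divisor $E\subset X$. The {\it dilatation} of $X$ with centre $C$ along $E$ is the open subset of $\Bl_CX$ on which $I_E$ generates $I_C\cO$. The blow-up itself need not be flexible, so we compactify the dilatation differently.

\begin{lemma}\label{lemdil}
Let $X\supset E_1\supset\cdots\supset E_k$ be a regular chain in a flexible scheme. Let $W$ be obtained from $X$ by blowing up the preimages of $E_2,\ldots,E_k$, in this order. Let $W^\circ\subset W$ be the open set where $I_{E_1}$ generates $I_{E_k}\cO_W$.

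1. The scheme $W$ is flexible. It is smooth if the chain is.

2. There is a marked morphism $W\to\Bl_{E_k}X$, which identifies $W^\circ$ with the dilatation with centre $E_k$ along $E_1$.

3. Let $S$ be a closed subscheme of $W$ that lies in $W^\circ$ and embeds in $X$. If $S$ is (weakly) presentable in $W$, then it is (weakly) presentable in $X$.
\end{lemma}
\begin{proof}
Let $W_1=X,W_2,\ldots,W_k=W$ be the successive blow-ups. We show by induction that the preimage $D_j\subset W_j$ of $E_j$ is a Cartier divisor of marked class, and is a tower of $\PP^1$-bundles over $E_j$.

Let $e$ be the equation of $D_j$. The equation of $E_{j+1}$ pulls back to a non-zero-divisor $g\in H^0(D_j,L)$. Choose local lifts $g_a$ of $g$ to $W_j$. The cocycle $(g_a-g_b)/e$ defines an exact sequence
$$0\to L\to\cV\to\cO(D_j)\to0,$$
and the pairs $(g_a,e)$ glue to a regular section of $\cV$. The zero scheme of this section is the next centre. So $W_{j+1}$ is the Cartier divisor in $\PP(\cV)$ on which this section lies in $\cO(-1)$, and $D_{j+1}$ is the restriction of $\PP(\cV)$ to the centre. This completes the induction and proves (1).

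Part (2) follows from the universal property of blow-ups, since all ideals $I_{E_j}$ coincide on the dilatation. On $W^\circ$ the equation $e$ generates the ideal of the centre, so $W^\circ$ avoids $\PP(L)$ at every step. Thus (3) follows from transitivity and Lemma \ref{lemdesc}.
\end{proof}

\subsection{Strict transforms}
In the next lemma, the components of $S$ contained in $B$ disappear from the strict transform. This is how we shall get rid of residual components.

\begin{lemma}\label{lemstrict}
Let $S$ and $B$ be smooth subvarieties of positive codimension in a smooth flexible $X$, whose scheme-theoretic intersection $C$ is smooth. Let $\tilde X\to\Bl_BX$ be a marked birational morphism from a smooth flexible variety, and let $E\subset\tilde X$ be the preimage of $B$. Assume that:

a) $S$ is presentable in $X$, and $C$ is presentable in $B$;

b) $\tilde X\to\Bl_BX$ is an isomorphism over a neighbourhood of the strict transform $\tilde S=\Bl_CS$;

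c) $C$ is empty, or its preimage has codimension $\codim_BC$ in $E$.

\noindent Then $\tilde S$ is presentable in $\tilde X$. Conditions (b) and (c) always hold for $\tilde X=\Bl_BX$.
\end{lemma}
\begin{proof}
We may replace $X$ by an extension, and $B,\tilde X$ by their pullbacks to it. So by Lemma \ref{lemsmooth} we may assume that $S$ is the end of a smooth chain $Y_\bullet$ in $X$, and that $C$ is the end of a smooth chain in $B$ whose pullback to $E$ is regular. Together with $E$, this pullback is a regular chain in $\tilde X$ that ends with the preimage of $C$. Apply Lemma \ref{lemdil} to it. We get $W\to\tilde X$ and a marked morphism $W\to\Bl_CX$.

Every $Y_j$ is smooth and contains $C$. Dividing the equations of $Y_\bullet$ by the equation of the exceptional divisor, we get a smooth chain $\Bl_CY_\bullet$ in $\Bl_CX$ with end $\tilde S$.

Let $U\subset\Bl_CX$ be the open set where $I_B$ generates $I_C\cO$. It contains $\tilde S$, because $I_B\cO_S=I_C\cO_S$. By the universal properties, $U$ is the dilatation of $\Bl_BX$ along the exceptional divisor, with centre the preimage of $C$. The preimage of $U$ in $W$ is $W^\circ$, which is the corresponding dilatation of $\tilde X$. So (b) implies that $W\to\Bl_CX$ is an isomorphism over a neighbourhood of $\tilde S$. Hence $\Bl_CY_\bullet$ pulls back to a chain in $W$ with end $\tilde S\subset W^\circ$, and Lemma \ref{lemdil}.3 applies.
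\end{proof}

\section{Cutting out a variety up to residual components}\label{sres}

\subsection{From formal chains to global ones}
A {\it formal chain} along a smooth subvariety $S\subset X$ is a sequence of smooth formal schemes, starting with the completion of $X$ along $S$ and ending with $S$, in which each term is the divisor of a section of a marked bundle on the preceding one. A weakly presentable smooth subvariety has a formal chain in some extension. The converse holds in a strong form.

\begin{utver}\label{propalg}
Let $X$ be smooth and flexible, and let $\Delta\subset X$ be a simple normal crossing divisor. Suppose that there is a formal chain along $S\subset X$. Then some extension of $X$ contains a chain with smooth end $S\sqcup S'$, where $S'$ is transversal to the preimage of $\Delta$.
\end{utver}
\begin{proof}
i) {\it Making $S$ contractible.} Write $S$ as the zero scheme of a section $f$ of a sum $F$ of ample marked bundles. By Corollary \ref{corflag}, there is a surjection $c:G=(A^{-1})^{\oplus q}\to F$ with flagged kernel $K$, where $A$ is very ample. Let
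$$Y_0=\{(v:t)\mid c(v)=tf\}\subset\PP(G\oplus\cO).$$
This is a projective bundle over $X$, transversal to $\{t=0\}$, and it is the end of a chain. Its scheme-theoretic intersection with the zero section is $S$. Its part over $S$ is $\PP(K\oplus\cO)|_S$.

The sections $t$ and $av_\alpha$ of $\cO(1)$, where $a\in H^0(A)$, contract the zero section to a point $p$ and embed its complement. Let $\varphi:Y_0\to\PP^N$ be the resulting map. Then $\varphi^{-1}(p)=S$ as schemes, and $\varphi$ is a closed embedding over $\PP^N\setminus\{p\}$. The conormal bundle of $S$ in $Y_0$ is a quotient of $A^{\oplus q}$, so it is ample.

Pull the given formal chain back to the completion of $Y_0$ along $S$, and continue it by a flag of $K$. We obtain a formal chain $\mathcal Y_0\supset\cdots\supset\mathcal Y_k=S$ in $Y_0$, with equations $g_j\in H^0(\mathcal Y_{j-1},L_j)$. The conormal bundles $N_j^*$ of $S$ in $\mathcal Y_j$ are ample for $j<k$. So there is $r\geqslant2$ such that
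$$H^1(S,\Sym^nN_{j-1}^*\otimes L_j)=0\quad\mbox{for all }n\geqslant r\mbox{ and all }j.$$

ii) {\it Approximation.} We construct a smooth chain $Y_0\supset\cdots\supset Y_k$ such that $Y_j$ agrees with $\mathcal Y_j$ modulo the $r$-th power of the ideal of $S$. Suppose that $Y_{j-1}$ is constructed, and let $I$ be the ideal of $S$ in it. Then $I^n/I^{n+1}=\Sym^nN^*_{j-1}$. By the theorem on formal functions, $R^1\varphi_*(I^r\otimes L_j)$ vanishes at $p$, and hence everywhere. So for large $e$, the sheaf $I^r\otimes L_j(e)$ has no $H^1$ and is globally generated outside $S$.

Consequently, $t^eg_j\bmod I^r$ lifts to a section of $L_j(e)$ on $Y_{j-1}$. Let $Y_j$ be the divisor of a general lift. It is smooth along $S$, because $r\geqslant2$. By Bertini's theorem, $Y_j\setminus S$ is smooth and transversal to the union of $\{t=0\}$ and the preimage of $\Delta$. In the end we get $Y_k=S\sqcup S''$.

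iii) Choose a general basis in $\C^q$. By Bertini's theorem on $\{t=0\}=X\times\PP^{q-1}$, the variety $S''$ and its intersections with the strata of $\Delta$ are transversal to all $\{t=v_1=\cdots=v_j=0\}$. So the pullback of our chain from $\PP(G\oplus\cO)$ to $\Bott(G)$ has the required end.
\end{proof}

\subsection{Existence of formal chains}
A flag in the conormal bundle is a formal chain to the first order. There are obstructions to extending it to higher orders. A dilatation makes the conormal bundle positive enough to kill them, and the induction on the dimension makes this dilatation available.

\begin{utver}\label{propweak}
Let $S$ be a smooth subvariety of a smooth flexible $X$. If the class of the normal bundle $N$ of $S$ is a combination of marked line bundles, then $S$ is weakly presentable.
\end{utver}
\begin{proof}
We use induction on $\dim S$, starting from the empty set. By Lemma \ref{lemflag}, after replacing $X$ by $X\times(\PP^1)^m$ we may assume that $N^*$ has a flag with successive quotients $M_1,\ldots,M_c$, where $M_1$ is a subbundle. Choose a very ample marked $A_0$ such that all $M_i\otimes A_0$ and $M_i^{-1}\otimes\omega_S^{-1}\otimes A_0$ are ample on $S$, and put $A=A_0^4$. Since $4(n-1)\geqslant n+1$ for $n\geqslant 2$, Kodaira's theorem gives
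$$H^1(S,M_{i_1}\otimes\cdots\otimes M_{i_n}\otimes M_j^{-1}\otimes A^{n-1})=0\quad\mbox{for }n\geqslant2.\eqno{(*)}$$

Let $B=\{s=0\}$ be a general divisor in $|A|$. By induction, $C=S\cap B$ is weakly presentable in $B$. By Proposition \ref{propalg} and Lemma \ref{lemsmooth}, there is an extension $X'$ of $X$ with a smooth chain
$$X'\supset B'\supset\cdots\supset C\sqcup C',$$
where $B'$ is the preimage of $B$. Apply Lemma \ref{lemdil} to it. The ideal of $C\sqcup C'$ restricts to the ideal $(s)$ on $S$, so $S$ lifts isomorphically to $W^\circ$. By Proposition \ref{propalg} and Lemma \ref{lemdil}.3, it suffices to find a formal chain along $S$ in $W$.

Let $v_\alpha$ be the equations of the zero sections of $X'$, and let $x_i$ be local equations of $S$ in $X$. Then $S$ is cut out in $W^\circ$ by the independent local coordinates $v_\alpha/s$ and $x_i/s$. The $v_\alpha/s$ are sections of marked bundles on a neighbourhood of the whole of $S$. We take them as the first equations. They cut out a smooth formal scheme, in which the ideal $I$ of $S$ satisfies $I/I^2=N^*\otimes A$.

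The inclusion $M_1\otimes A\to I/I^2$ lifts to a map $M_1\otimes A\to I$. Indeed, the successive obstructions lie in the groups $H^1(\Sym^n(N^*\otimes A)\otimes M_1^{-1}\otimes A^{-1})$ with $n\geqslant2$, which vanish by $(*)$. The lift defines a smooth formal hypersurface, in which $S$ has conormal bundle $(N^*/M_1)\otimes A$. Repeating this for $M_2,\ldots,M_c$, we reach $S$.
\end{proof}

\begin{rem}\label{remcurve}
The word ``weakly'' cannot be dropped. The class of a presentable subvariety in the Chow ring of $X$ is a polynomial in marked divisors. This fails, for instance, for a very general point on a curve $X\subset\PP^1\times\PP^1$ of positive genus.
\end{rem}

\section{Turning rational functions into monomials}\label{smono}

Call a tuple $u=(u_1,\ldots,u_N)$ of rational functions on $\C^n$ {\it good} if it maps a dense open set $U\subset\C^n$ isomorphically onto $\bar U\cap\CC^N$, where $\bar U$ is the end of a smooth chain in a toric variety $X\supset\CC^N$, and all terms of the chain are transversal to the orbits. The fan of $X$ can be refined at will.

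\begin{utver}\label{propmono}
Any finitely many non-zero rational functions on $\C^n$ are, up to constant factors, Laurent monomials in one good tuple.
\end{utver}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Let $y$ be the last coordinate, and let $\Bbbk$ be the field of rational functions of the other coordinates.

i) {\it The choice of the tuple.} There is a finite list $h_1=y,h_2,\ldots$ of distinct monic irreducible polynomials in $\Bbbk[y]$, ordered by non-decreasing degree, which contains the irreducible factors of:

-- the numerators and denominators of the given functions;

-- all derivatives $h_j'=\partial h_j/\partial y$;

-- all remainders $h_j\bmod h_i$ with $i<j$.

\noindent It exists because the last two operations lower the degree. The factors of $h_j'$ precede $h_j$, and the factors of $h_j\bmod h_i$ precede $h_i$.

By induction, choose a good tuple in $\Bbbk$ in which all non-zero coefficients of all these polynomials are monomials, up to constants. It remains good when we append $h_1=y$. We claim that it remains good when we append $h_2,h_3,\ldots$ one at a time. So let $u$ be the good tuple ending with $h_{j-1}$, and put $f=h_j$ and $r_i=f\bmod h_i$ for $i<j$. The function $f$ is regular on $U$. The functions $f',h_i,h_i',r_i$ are monomials in $u$, up to constants.

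ii) {\it Two formulas.} Let $|\cdot|$ be a non-archimedean absolute value on the algebraic closure of $\Bbbk(y)$, trivial on $\C$. For $i<j$, let $c_i$ be a root of the polynomial $h_i$ nearest to the element $y$. Put $\rho_i=|y-c_i|$ and $\rho=\min_i\rho_i$. We claim that
$$\rho=\min_i|h_i/h_i'|,\qquad\max(|f|,\rho|f'|)=\min_i\,\tau_i^{\deg f}\max(|r_i|,\rho|f'|),\eqno{(*)}$$
where $\tau_i=|h_i/h_i'|/\rho$.

We use the following observation. If a polynomial $g$ has no roots at distance $<\rho$ from $y$, then its Taylor coefficients at $y$ satisfy $|g_l|\leqslant|g|\rho^{-l}$. The inequality is strict for $l>0$ if there are no roots at distance $\rho$ either. Also, non-zero integers have absolute value 1.

Since $h_i'/h_i$ is the sum of $1/(y-c)$ over the roots $c$, we have $\tau_i\geqslant\rho_i/\rho\geqslant1$. Let $a$ be the smallest index with $\rho_a=\rho$. Then $h_a'$ and $r_a$ have no roots at distance $\leqslant\rho$ from $y$. So in the Taylor expansion of $h_a(c_a)=0$ at $y$, the linear term is strictly larger than all higher ones. Hence $|h_a|=\rho|h_a'|$. This means that $\tau_a=1$, and proves the first formula.

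Applying the observation to $f'$ and to $r_i$, we get
$$|f-f(c_i)|\leqslant\tau_i^{\deg f}\rho|f'|,\qquad|f(c_i)|=|r_i(c_i)|\leqslant\tau_i^{\deg f}|r_i|.$$
This gives the inequality $\leqslant$ in the second formula. For $i=a$ we have $|f-f(c_a)|\leqslant\rho|f'|$ and $|f(c_a)|=|r_a|$. So equality is attained.

iii) {\it Transversality.} By $(*)$, the logarithms of $\rho$ and of $\max(|f|,\rho|f'|)$ are integral piecewise linear functions of $\log|u|$, and these functions do not depend on the absolute value. Refine the fan of $X$ so that they become linear on its cones. Then every affine toric chart has monomials $\varrho$ and $\mu$ such that
$$\rho=|\varrho|,\qquad\max(|f|,|\varrho f'|)=|\mu|$$
for all absolute values whose centre on $\bar U$ meets this chart. The monomials $\mu$ define a toric line bundle $L$. Using divisorial valuations on the smooth variety $\bar U$, we see that in the chart the functions $\varrho h_i'/h_i$, $f/\mu$ and $\varrho f'/\mu$ are regular, and the last two have no common zeros. In particular, $f$ is a section of $L$ on $\bar U$.

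The forms $du_l/u_l$ generate the logarithmic cotangent bundle of $\bar U$. The vector field $\xi=\varrho\,\partial/\partial y$ pairs with them to $0$ or to $\varrho h_i'/h_i$. So it is a regular logarithmic vector field in the chart. At a zero of $f/\mu$, we have
$$\xi(f/\mu)=\varrho f'/\mu-(f/\mu)\,\xi(\mu)/\mu\ne0.$$
Hence the divisor of our section is smooth and transversal to the boundary strata of $\bar U$. Pull the chain back to the toric variety $\PP(L\oplus\cO)$, and add the graph of this section as its last term. The new chain shows that $(u,f)$ is good.
\end{proof}

\begin{sledst}\label{cormono}
Let $Z'$ be a smooth proper subvariety of a toric variety $X$. There is a marked birational morphism $\tilde X\to\Bl_{Z'}X$, where $\tilde X$ is the end of a smooth chain in a toric tower, and is marked by restriction from this tower.
\end{sledst}
\begin{proof}
The marking of the rational variety $\Bl_{Z'}X$ is generated by finitely many very ample bundles. Write the corresponding projective embeddings by rational functions, and make these functions monomials in a good tuple. Refine the fan so that the ambient toric variety is a tower and the resulting monomial maps to projective spaces are regular on it. Then $\tilde X=\bar U$ works.
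\end{proof}

\section{Removing the residual components}\label{sproofs}

\subsection{The diagonal of a toric tower}
Products and extensions of toric towers are toric towers. So are their prime toric divisors, and hence all their orbit closures. This follows by induction. A prime toric divisor of $\PP(L\oplus\cO)$ is a section, or a split $\PP^1$-bundle over a divisor. A prime toric divisor of a blow-up is a split $\PP^1$-bundle over the centre, or a divisor of the base, possibly blown up along an orbit closure of codimension 2.

\begin{lemma}\label{lemdiag}
The diagonal of a toric tower $X$ is presentable in $X\times X$. Consequently, the graph of a marked morphism $S\to X$ from a smooth variety is presentable in $S\times X$.
\end{lemma}
\begin{proof}
The second assertion follows from the first by base change. For the first, we use induction on the dimension, and then on the number of operations.

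If $X\to X_0$ is a $\PP^1$-bundle, then $X\times_{X_0}X$ is presentable by base change, and the diagonal is a divisor of marked class in it.

Let $X=\Bl_CX_0$ with exceptional divisor $E$. The graph $S\subset X\times X_0$ of the projection is presentable. It meets $B=X\times C$ in the graph of $E\to C$. The latter graph is presentable in $E\times C$ by induction, and hence in $B$. By Lemma \ref{lemstrict}, the strict transform of $S$ in $\Bl_B(X\times X_0)=X\times X$ is presentable. It is the diagonal.
\end{proof}

\subsection{The main induction}
We want to blow up the residual variety $Z'$ by means of Corollary \ref{cormono}. The difficulty is that $\tilde X\to X$ may fail to be an isomorphism over $Z$. So we first embed $Z\sqcup Z'$ in a product of two towers, in such a way that $Z$ projects to a general point of the second one.

\begin{theor}\label{thpres}
Every $K$-toric subvariety $Z$ of a toric tower $X$ is presentable.
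\end{theor}
\begin{proof}
We use induction on $\dim Z$, for all towers at once, starting from the empty set. We may assume that $Z\ne X$. By Propositions \ref{propweak} and \ref{propalg}, some extension $X_1$ of $X$ contains a chain with smooth end $S=Z\sqcup Z'$, where $Z'$ is transversal to the preimage of the toric boundary of $X$. The normal bundle of $Z'$ is flagged, so $Z'$ is $K$-toric. Note that $\Pic X_1$ is generated by $\Pic X$ and by bundles that are trivial on $Z$.

i) {\it Separating the line bundles on $Z$ and on $Z'$.} Let $D\subset X_1$ be the preimage of a prime toric divisor of $X$. It is a toric tower, and $C=Z'\cap D$ is $K$-toric in it. Since $\dim C<\dim Z$, the variety $C$ is presentable in $D$.

Embed $S$ in $X_1\times\PP^1$ as $(Z\times\{0\})\sqcup(Z'\times\{\infty\})$. This is the divisor of a section of $\cO(1)$ on $S\times\PP^1$, so it is presentable. It meets $B=D\times\{\infty\}$ in the Cartier divisor $C\subset S$. By Lemma \ref{lemstrict}, the variety $S$ lifts isomorphically to a presentable subvariety of the toric tower $\Bl_B(X_1\times\PP^1)$. The line bundle of the exceptional divisor is trivial on $Z$, and is isomorphic to $\cO(D)$ on $Z'$.

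Replace $X_1$ by this tower, and repeat the step for each of the remaining prime toric divisors of $X$. Their preimages stay prime, since they do not contain the centres. All new generators of the Picard group are trivial on $Z$. In the end, $S$ is presentable in $X_1$, and for every $L\in\Pic X_1$ there is $L'\in\Pic X_1$ with
$$L'|_Z\simeq\cO_Z,\qquad L'|_{Z'}\simeq L|_{Z'}.\eqno{(*)}$$

ii) {\it Moving $Z$ to a point.} Take $\tilde X\to\Bl_{Z'}X_1$ from Corollary \ref{cormono}. Choose a point $p\notin Z'$ such that this morphism is an isomorphism over a neighbourhood of $p$. Let $\psi:S\to X_1$ be the constant map to $p$ on $Z$, and the inclusion on $Z'$. By $(*)$, the morphism $\psi$ is marked. By Lemma \ref{lemdiag}, its graph $\Gamma$ is presentable in $S\times X_1$, and hence in $X_1\times X_1$.

iii) {\it Removing $Z'$.} The graph $\Gamma$ meets $B=X_1\times Z'$ exactly in the diagonal copy of $Z'$, which is presentable in $B$ by Lemma \ref{lemdiag}. Apply Lemma \ref{lemstrict} to the morphism $X_1\times\tilde X\to\Bl_B(X_1\times X_1)$. The strict transform of $\Gamma$ is $Z\times\{p\}$, so condition (b) holds. If $E_0\subset\tilde X$ is the preimage of $Z'$, then $E=X_1\times E_0$, and the preimage of $\Gamma\cap B$ is the graph of $E_0\to X_1$. So condition (c) holds too. We conclude that $Z\times\{p\}$ is presentable in $X_1\times\tilde X$.

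iv) {\it Returning to $X$.} Let $X_2$ be the toric tower in which $\tilde X$ is the end of a chain. By transitivity, $Z\times\{p\}$ is presentable in $X_1\times X_2$. This variety is obtained from $X$ by taking split $\PP^1$-bundles and passing to divisors of marked class. At each $\PP^1$-bundle, $Z$ avoids one of the two distinguished sections. For the initial extension and the factors $\PP^1$, this is clear. For the blow-ups in (i), it holds because $Z$ avoids $X_1\times\{\infty\}$. For the operations that build $X_2$, it holds because $Z$ maps to a point. So Lemma \ref{lemdesc} and transitivity show that $Z$ is presentable in $X$.
\end{proof}

\subsection{From extensions to products}
The zero section of an extension lies in the toric boundary. To keep $V$ inside a torus, we need to replace extensions by products. Say that $S\subset X$ is {\it strongly presentable} if $S\times\{pt\}$ is the end of a chain in $X\times R$, where $R$ is a Bott tower, i.e. an extension of a point. This notion also satisfies transitivity and base change.

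\begin{lemma}\label{lemprod}
A presentable subvariety $S$ of a smooth connected flexible $X$ is strongly presentable.
\end{lemma}
\begin{proof}
i) Call $Q\to X$ a {\it negative tower} if it is obtained by steps of the following two kinds, with $X$ embedded as a section at every stage:

-- taking $\PP(M\oplus\cO)$ for a marked $M$ with $M^{-1}|_X\in\Lambda^+(X)$, and putting $X$ in the zero section;

-- passing to a Cartier divisor of marked class that contains $X$.

\noindent {\it If $S$ is strongly presentable in $Q$, then it is so in $X$.}

To see this, let $\Lambda_0^+(Q)$ be the semigroup of those $H\in\Lambda^+(Q)$ for which the subbundle $H^{-1}\subset\cO^r$ can be chosen constant along $X$. Assume by induction that $\Lambda(Q)$ is generated by $\Lambda(X)$ and $\Lambda_0^+(Q)$. In a step of the first kind, we then have $M=A^{-1}\otimes H_1\otimes H_2^{-1}$ with $A\in\Lambda^+(X)$ and $H_1,H_2\in\Lambda_0^+(Q)$. So
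$$\PP(M\oplus\cO)=\PP\bigl((A\otimes H_2)^{-1}\oplus H_1^{-1}\bigr)$$
is the end of a chain in some $Q\times\PP^N$, and $X$ maps to a point of $\PP^N$. The new generator $\cO_{\PP^N}(1)$ lies in $\Lambda_0^+$. By base change, we can replace $\PP^N$ with the Bott tower $\Bott(\cO^N)$ centred at that point. Thus strong presentability descends along such a step. For a step of the second kind, it descends by transitivity.

ii) By induction on the height of an extension, it suffices to prove the following for any marked $L$: if $S$ is strongly presentable in $\PP(L\oplus\cO)$, then it is so in $X$.

Choose a surjection $G=(A^{-1})^{\oplus q}\to L$ with flagged kernel $K$, where $A\in\Lambda^+$ and $A\otimes L^{-1}\in\Lambda^+$. After a change of basis, all its components $m_j$ are non-zero. Put $w=\sum m_jv_j$, and let $Q^\flat$ be the blow-up of the ideal $(t,w)$ on $\PP(G\oplus\cO)$. The map $(w:t):Q^\flat\to\PP(L\oplus\cO)$ is smooth, and the preimage of the zero section is $\PP(K\oplus\cO)$. In the latter, $X$ is the zero locus of a regular section of the flagged bundle $K(1)$. By base change and transitivity, $S$ is strongly presentable in $Q^\flat$. In view of (i), it remains to find a negative tower $Q$ with a marked morphism $Q\to Q^\flat$ that is an isomorphism over a neighbourhood of $X$.

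Start with the negative tower $Q_0=\Bott(G)$. In the notation of Example \ref{exabott}, let $\nu_j$ and $\tau_j$ be the two components of $\ell_j\to A^{-1}\oplus\ell_{j-1}$. Then $t=\tau_1\cdots\tau_q$, and $w_0=w$ does not vanish identically on any divisor $\{\tau_j=0\}$. Let $Q_j$ be the blow-up of the ideal $(\tau_j,w_{j-1})$ on $Q_{j-1}$, and let $w_j$ be $w_{j-1}$ divided by the equation of the exceptional divisor. Inductively, $(\tau_j,w_{j-1})$ is a regular sequence, and $\{w_j=0\}$ projects isomorphically onto $\{w_{j-1}=0\}$.

Since $\nu_j$ and $\tau_j$ have no common zeros, $(\tau_j,w_{j-1})=(\tau_j,\nu_jw_{j-1})$. These generators embed $Q_j$ as a divisor in a bundle $\PP(M\oplus\cO)$ over $Q_{j-1}$, with $X$ in the zero section and $M|_X=L\otimes A^{-1}$. So $Q=Q_q$ is a negative tower. It is isomorphic to $\PP(G\oplus\cO)$ over $\{t\ne0\}$. On it, the ideal $(t,w)$ is the product of the ideals of the exceptional divisors. So $Q$ maps to $Q^\flat$ as required.
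\end{proof}

\subsection{Proofs}
{\it Proof of Theorem \ref{thgci}.} The normal bundle of a gCI is flagged, so the condition is necessary.

Let $Z$ be $K$-toric. By Theorem \ref{thpres} and Lemma \ref{lemprod}, the variety $Z\times\{pt\}$ is the end of a chain in $X\times R$, where $R$ is a Bott tower. By Lemma \ref{lemsmooth}, it is the end of a smooth chain in a fibre power $\Pi$ of $\PP(A^{-1}\oplus\cO)$ over $X\times R$. Since $A\in\Lambda^+$, the variety $\Pi$ is the end of a smooth chain in $X\times R\times(\PP^r)^q$, and its zero section maps to a point of $(\PP^r)^q$. By Remark \ref{remproj}, the tower $R$ is the end of a smooth chain in a product of projective spaces. Concatenating these chains, we get a smooth chain in $X\times\mathbf P$ with end $Z\times\{pt\}$. Its terms down to $\Pi$ are smooth over $X$.

The last assertion of the theorem follows by applying Remark \ref{remproj} to $X$. \hfill$\square$

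\vspace{1.5ex}

{\it Proof of Theorem \ref{thtorus}.} (1)$\Rightarrow$(2). Choose a toric tower $X$ adapted to $V$, and let $\Delta$ be its boundary. Apply the preceding proof to $Z=\bar V$. By Lemma \ref{lemsmooth}.1, we can make all terms of the chain in $X\times\mathbf P$ transversal to $\Delta\times\mathbf P$. Choose general homogeneous coordinates on the factors of $\mathbf P$. By Bertini's theorem, all terms become transversal to all orbits of $X\times\mathbf P$. The point $pt$ lies in the torus $\CC^m\subset\mathbf P$, and after rescaling the coordinates it is $1$. The intersection of the chain with $T\times\CC^m$ is the required Newtonian SCI.

(2)$\Rightarrow$(1). Near $\bar H_k$, the closures $\bar H_i$ form a smooth chain. So the normal bundle of $\bar H_k$ is flagged, and $V\times\{1\}$ is $K$-toric. Refine the fan so that the closure of $T\times\{1\}$ is a toric variety $X$ adapted to $V$. The restriction of $K$-classes to $\bar V$ factors through $K_0(X)$, so $V$ is $K$-toric. \hfill$\square$

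\section{Calabi--Yau threefolds}\label{scy}

\subsection{Fibre products as gCICYs}
Call a smooth marked variety {\it constructible} if it is obtained from a point by projectivizing flagged bundles of rank 2 and passing to smooth divisors of marked class. By Corollary \ref{corflag} and Remark \ref{remproj}, it is a gCI in a product of projective spaces. So every smooth anticanonical divisor in it is a gCICY. Constructible varieties are closed under products and under blow-ups of smooth codimension 2 intersections of two marked divisors. They are also closed under double covers branched along smooth divisors of sections of $L^2$, with $L$ marked.

Let $S_1,S_2\to\PP^1$ be rational elliptic surfaces with sections. Suppose that their singular fibres lie over the same points $t$, and have types $I_{a_t}$ and $I_{b_t}$ with $a_t,b_t\geqslant2$. Suppose also that both surfaces are constructible, and that all components of their fibres are marked. The fibre product $W=S_1\times_{\PP^1}S_2$ is an anticanonical divisor in $S_1\times S_2$ with $\sum a_tb_t$ nodes.

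For each $t$, consider the divisors $C_1\times S_2$ and $S_1\times C_2$, where $C_i$ runs over the components of the fibre of $S_i$ over $t$. They have simple normal crossings. Near its fibre over $t$, the threefold $W$ is locally given by $\mu_1=\mu_2$, where $\mu_i$ is the product of the equations of the divisors of the $i$-th kind. For all pairs $(C_1,C_2)$ in turn, blow up the intersection of the strict transforms of the two divisors. At each step, $W$ has multiplicity one along the centre. So its strict transform remains anticanonical, and keeps an equation of the same form. In the end $\mu_1$ and $\mu_2$ have no common zeros. Then the strict transform $\tilde W$ is locally a non-zero level set of a non-constant monomial on a smooth toric variety, so it is smooth.

Thus $\tilde W$ is a gCICY, and $h^{1,0}=h^{2,0}=0$ because the ambient fourfold is rational. The resolution $\tilde W\to W$ is crepant, hence small. As in \cite{Schoen}, counting over $\PP^1$ gives
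$$h^{1,1}(\tilde W)=(2+r_1+r_2+\delta)+1+\sum(a_tb_t-1),\qquad e(\tilde W)=2\sum a_tb_t.\eqno{(*)}$$
Here the first bracket is the Picard rank of the generic fibre: $r_i$ is the Mordell--Weil rank of $S_i$, and $\delta$ is the rank of the group of homomorphisms between the two generic elliptic curves. The number $h^{2,1}$ equals $h^{1,1}-e/2$.

\subsection{Proof of Theorem \ref{thcy}}
1. Let $S_1=S_2$ be the surface of the Hesse pencil. It is the blow-up of the Hirzebruch surface $\mathbb F_1$ at eight distinct points outside the negative section, and each of these points is the intersection of a fibre with a line. So it is constructible, with the whole Picard group marked. It has four fibres of type $I_3$, and $r_1=r_2=0$, $\delta=1$. By $(*)$, we have $h^{1,1}=36$ and $e=72$, so $h^{2,1}=0$. A mirror would have $h^{1,1}=0$.

2. For $\varepsilon=\pm1$, the function $t+\varepsilon i/t$ identifies the six points $0,\infty,\pm1,\pm i$ in three pairs. Compose it with a M\"obius transformation to get a function $\lambda_\varepsilon$ that sends these pairs to $0,1,\infty$. The curve
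$$\{x=0\}\cup\{x=1\}\cup\{x=\infty\}\cup\{x=\lambda_\varepsilon(t)\}\subset\PP^1_t\times\PP^1_x$$
has six nodes, one over each of the six points. Blow them up, and let $S_\varepsilon$ be the double cover branched along the strict transform of the curve. This is a constructible rational elliptic surface with six fibres of type $I_2$ and Mordell--Weil rank 2. The components of its fibres are pulled back from the blown up quadric, so they are marked.

The period map of the Legendre family is unramified. Hence the period map of $S_\varepsilon$ has the same critical points as $\lambda_\varepsilon$, namely $t^2=\varepsilon i$. Isogenous families have period maps with the same critical points, so $S_+$ and $S_-$ are not isogenous. Thus $\delta=1$ for the pair $(S_+,S_+)$, and $\delta=0$ for the pair $(S_+,S_-)$. By $(*)$, we get $h^{1,1}=25+\delta$ and $e=48$, as claimed.

Number the six nodes by their $t$-coordinates. Then the two threefolds are built by the same sequence of operations, with the same divisor classes. So we can carry out both constructions at once, starting from two points instead of one, and marking only pairs of corresponding line bundles. Remark \ref{remproj} applies to this disjoint union. It yields two chains with the same multidegrees in the same product of projective spaces.

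Finally, choose general coordinates on these projective spaces. The two chains meet every orbit in Newtonian SCIs whose tropicalizations depend only on the configuration matrix. The Hodge--Deligne polynomial is additive, and differs for the two threefolds. So it differs for their intersections with some orbit. \hfill$\square$

\begin{rem}
For both pairs of surfaces, and for the rigid threefold, the tropicalizations of the equations add up to the support function of a reflexive polytope, which is a Minkowski sum of simplices. So these examples lie in the setting of \cite[Question 1.16]{E24a}.
\end{rem}

\section{Discussion}\label{sdisc}

\subsection{The number of extra variables}
Our proof gives no useful bound on the number $m$ in Theorem \ref{thtorus}.

\begin{quest}
Is every $K$-toric sch\"on variety a Newtonian SCI already in its own torus? If not, can $m$ be bounded in terms of $\dim T$?
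\end{quest}

\subsection{What the tropicalization remembers}
The tropicalization of a Newtonian SCI determines the tropical fan of its last term, and a toric $K$-class that restricts to the normal bundle. Theorem \ref{thtorus} says that the existence of such a class is the only condition, and Theorem \ref{thcy}.2 suggests that little else is remembered.

\begin{quest}
Let two sch\"on varieties in $T$ have the same tropical fan, and let the normal bundles of their closures be restrictions of the same class in $K_0(X)$. Are they stably Newtonian SCIs with the same tropicalization?
\end{quest}

A positive answer would reduce all tropicalizable invariants of smooth Newtonian SCIs, in the sense of \cite[Section 5.2]{E24a}, to these two data.

\end{document}
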